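\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F_2}
\newcommand{\Sp}{\mathbb S}
\newcommand{\Ha}{\mathcal H}
\newcommand{\T}{\mathcal T}
\newcommand{\sH}{\mathsf H}
\newcommand{\sJ}{\mathsf J}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}

\title[Approximation of mappings with $\rank Df\leq 2$]{Uniform smooth approximation of mappings with derivative of rank one or two}
\author{Claude}
\date{Autonomous unpublished manuscript}

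\begin{document}

\begin{abstract}
Goldstein and Haj\l{}asz proved that a locally Lipschitz map with $\rank Df\leq1$ on a simply connected domain is an almost-uniform limit of smooth maps with the same rank bound. We obtain uniform approximation on every open set, and then we treat rank two. A locally Lipschitz map $f:\R^n\supset\Omega\to\R^m$ with $\rank Df\leq2$ has such approximations on $\Omega$ if $n\leq5$, and on relatively compact subsets if $m\leq4$. For $n\geq9$ and $m\geq5$ we construct a $C^1$ counterexample. Together with the known counterexamples in higher rank, this decides Ga\l{}\k{e}ski's approximation conjecture in all but three cases. It also follows that $\pi_j^{\rm Lip}(\mathbb H^2)\neq0$ for all $j\geq2$, where $\mathbb H^2$ is the second Heisenberg group.
\end{abstract}

\maketitle

\section{Introduction}

Ga\l{}\k{e}ski \cite[Conjecture~1.1]{Gal} proposed that a bound on the rank of the derivative can always be kept under smoothing. Call a map \emph{$k$-approximable} on an open set $U$ if it is a uniform limit on $U$ of $C^\infty$ maps $g$ with $\rank Dg\leq k$ everywhere.

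\begin{conjecture}\label{C1}
If $1\leq k<n$, $\Omega\subset\R^n$ is open, and $f\in C^1(\Omega,\R^n)$ has $\rank Df\leq k$, then $f$ is $k$-approximable on $\Omega$.
\end{conjecture}

Goldstein and Haj\l{}asz \cite{GH1} added a local form.

\begin{conjecture}\label{C2}
Under the same assumptions, $f$ is $k$-approximable on some neighborhood of each point of $\Omega$.
\end{conjecture}

They disproved both conjectures for $3\leq k\leq n-2$.

\begin{theorem}[{\cite[Theorem~4 and Example~1]{GH1}}]\label{TGH1}
If $k\geq3$, $n\geq k+2$ and $m\geq k+1$, then there is $f\in C^1(\R^n,\R^m)$ with $\rank Df\leq k$ that is not $k$-approximable on any neighborhood of a certain point.
\end{theorem}

Later they obtained a positive result in rank one.

\begin{theorem}[{\cite[Theorem~1.7]{GH2}}]\label{TGH2}
On a simply connected domain, every locally Lipschitz map with $\rank Df\leq1$ a.e.\ is a limit, uniform on compact sets, of smooth maps with derivative of rank at most $1$.
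\end{theorem}

This gives Conjecture~\ref{C2} for $k=1$. It does not give Conjecture~\ref{C1}, because it restricts both the domain and the mode of convergence. Neither theorem covers $k=2$, and we know of no other work that decides the problem in that rank. Our first result removes the two restrictions and extends to rank two.

\begin{theorem}\label{TA}
Let $\Omega\subset\R^n$ be any open set, and let $f:\Omega\to\R^m$ be locally Lipschitz with $\rank Df\leq k$ a.e. Then $f$ is $k$-approximable on $\Omega$ in each of the following cases:
\[
\text{\rm (a) } k=1;\qquad \text{\rm (b) } k=2 \text{ and } n\leq5;\qquad \text{\rm (c) } n\leq k+1.
\]
\end{theorem}

Case (c) is easy and is listed only for completeness. In rank two the dimension of the domain can be arbitrary if the image is small enough.

\begin{theorem}\label{TB}
Let $\Omega\subset\R^n$ be open, and let $f:\Omega\to\R^m$ be locally Lipschitz with $\rank Df\leq2$ a.e. If $m\leq4$, or more generally if $\Ha^5(f(\Omega))=0$, then $f$ is $2$-approximable on every open set $U\Subset\Omega$.
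\end{theorem}

The bound $m\leq4$ is sharp.

\begin{theorem}\label{TC}
If $n\geq9$ and $m\geq5$, then there is $f\in C^1(\R^n,\R^m)$ with $\rank Df\leq2$ everywhere that is not $2$-approximable on any neighborhood of the origin.
\end{theorem}

Combining these results with Theorem~\ref{TGH1}, we get the following.

\begin{corollary}\label{Cclass}
{\rm (a)} Let $1\leq k<m$. All $C^1$ maps into $\R^m$ with $\rank Df\leq k$, on domains of all dimensions, are locally $k$-approximable if and only if $k=1$, or $k=2$ and $m\leq4$. The same holds for locally Lipschitz maps.

{\rm (b)} Conjectures~\ref{C1} and~\ref{C2} are both true if $k=1$, if $k=n-1$, and if $k=2$, $n\leq5$. They are both false if $3\leq k\leq n-2$, and if $k=2$, $n\geq9$.
\end{corollary}

We do not settle the remaining cases $k=2$, $n\in\{6,7,8\}$. Nor do we know whether one may take $U=\Omega$ in Theorem~\ref{TB}.

Theorem~\ref{TB} also has topological consequences.

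\begin{corollary}\label{Ctop}
{\rm (a)} If $m\geq3$, then every Lipschitz map $\Sp^n\to\Sp^m$ with derivative of rank at most $2$ a.e.\ is null-homotopic.

{\rm (b)} If a Lipschitz map $\Sp^j\to\Sp^2$ is not null-homotopic, then each of its Lipschitz extensions $\overline{\mathbb B}{}^{j+1}\to\R^3$ has derivative of rank $3$ on a set of positive measure.

{\rm (c)} The Lipschitz homotopy groups $\pi_j^{\rm Lip}(\mathbb H^2)$ of the Heisenberg group $\mathbb H^2$ are non-trivial for all $j\geq2$.
\end{corollary}

Part (a) was known for $C^1$ maps when $n=m+1$, see \cite{Guth,GHP}. In contrast, there are essential maps into $\Sp^m$ with arbitrarily small $3$-dilation \cite[Theorem~1]{Guth0}. Parts (b) and (c) were known for $j=2,3$, see \cite{HST} and the references there. In the language of \cite{HST}, part (b) shows that the finite groups $\pi_j(\Sp^2)$, $j\geq4$, are rank-essential; that paper asked whether any finite homotopy group of a sphere has this property.

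Let us describe the proofs informally. To approximate $f$, it is enough to push its image off the skeleton $L$ of codimension $k+1$ dual to a fine cubical grid. The rank condition shows that the image of the $(k+1)$-skeleton of a triangulation of $\Omega$ misses a generic translate of $L$. For $k=1$ this suffices, because graphs are aspherical. The metric trees used in \cite{GH2,WY} are not needed.

For $k=2$ the higher homotopy groups of $\Sp^2$ interfere. If $m=4$, then $L$ is a graph, and we place it in a hyperplane. Near the preimage of the hyperplane we remove all homological linking with $L$. Only commutators of meridians remain, and we dispose of them using the direction transversal to the hyperplane.

For $m=5$ we find an obstruction. The $2$-skeleton of the periodic grid carries a five-dimensional homotopy class that is non-zero modulo translations, but can be traded for a sum of its own small copies. Repeating the trade at all scales kills the class by a map of rank two, which no periodic map into the $2$-skeleton can do.

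Several ingredients come from earlier work. Projection onto skeleta goes back to Federer and Fleming \cite{FF}. The cocycles in Section~\ref{S3} are integral relatives of the closed forms behind the generalized Hopf invariant of \cite{HST}. Replacing graphs by tori is the idea of the Edwards--Walsh complexes \cite{Walsh}. The self-similar construction is due to Kaufman \cite{Kau} and Wenger and Young \cite{WY}; its $C^1$ form and the coordinatewise flattening we use come from \cite{GHP,GH2}. Lemma~\ref{Lomega} was suggested by the derived functors of Dold and Puppe \cite{DP}. In dimension theory, a gap between removing a set from single planes and removing it from a whole skeleton is familiar from the counterexamples to Chogoshvili's claim \cite{Ste,Dra}.

Sections~\ref{S2}--\ref{S4} contain the tools. Theorems~\ref{TA} and~\ref{TB} and Corollary~\ref{Ctop} are proved in Section~\ref{S5}. Theorem~\ref{TC} is proved in Section~\ref{S6}, which does not depend on Sections~\ref{S3} and~\ref{S5}.

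\subsection*{Notation}
All maps are continuous, and smooth means $C^\infty$. We write $\Ha^j$ for Hausdorff measure, $\mathbb B^d$ for the open unit ball, and $X^{(j)}$ for the $j$-skeleton of a complex. Simplices are closed. A map \emph{omits} a set if its image is disjoint from it. We always assume $k<m$, since otherwise the rank condition is void. The Hopf map is $\eta_2:\Sp^3\to\Sp^2$, and $\eta_3,\eta_4$ are its suspensions.

\section{Thin mappings}\label{S2}

This section collects standard facts in the form we need.

\subsection{Covers}
A map $f:X\to Z$ between metric spaces is \emph{$k$-thin} if for every $\eps>0$ there is an open cover $\{U_i\}$ of $X$, of multiplicity at most $k+1$, with $\diam f(U_i)<\eps$ for all $i$. Restrictions and uniform limits of $k$-thin maps are $k$-thin. A map into the $k$-skeleton of a cubical grid is $k$-thin: pull back the open stars of a fine triangulation.

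\begin{lemma}\label{Lnerve}
Let $f:X\to\R^m$ be $k$-thin.

{\rm (a)} If $X\subset\R^n$ is open, then $f$ is $k$-approximable on $X$.

{\rm (b)} If $X$ is compact, then $f$ is a uniform limit of compositions $X\to N\to\R^m$, where $N$ is a finite complex of dimension at most $k$ and the second map is piecewise linear. The same holds for a flat torus in place of $\R^m$.
\end{lemma}

\begin{proof}
Take a cover as in the definition, points $y_i\in f(U_i)$, and a subordinate partition of unity $\{\varphi_i\}$ with locally finite supports. Then $g=\sum\varphi_iy_i$ is $\eps$-close to $f$. In (a) choose the $\varphi_i$ smooth. Near any point at most $k+1$ of them are non-zero, so $g$ locally takes values in a $k$-dimensional affine subspace. In (b) take the cover finite; then $g$ factors through its nerve. Convex combinations of nearby points also make sense in a flat torus.
\end{proof}

\begin{lemma}\label{Llight}
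Let $Z$ be compact and let $\ell:Z\to\R^m$ have finite fibers. If $f:X\to Z$ and $\ell\circ f$ is $k$-thin, then $f$ is $k$-thin.
\end{lemma}

\begin{proof}
Fix $\eps>0$. Each fiber of $\ell$ is covered by disjoint open sets of diameter less than $\eps$. By compactness there is $\delta>0$ such that the same is true of $\ell^{-1}(E)$ whenever $\diam E<\delta$. Take a cover of $X$ corresponding to $\ell\circ f$ and $\delta$, and split each member using the preimages of these disjoint sets. The multiplicity does not increase.
\end{proof}

\subsection{Cubical grids}
Given $\eps>0$, let $K_k\subset\R^m$ be the set of points with at most $k$ coordinates outside $\eps\Z$. Let $L_k$ be the set of points with at least $k+1$ coordinates in $\eps(\Z+\frac12)$. Thus $K_k$ is the $k$-skeleton of a grid, and $L_k$ is a locally finite union of affine subspaces of codimension $k+1$.

\begin{lemma}\label{Lproj}
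There is a locally Lipschitz map $p_k:\R^m\setminus L_k\to K_k$ that preserves each closed face of the grid. In particular, $|p_k(y)-y|\leq\eps\sqrt m$.
\end{lemma}

\begin{proof}
Let $d_i=\dist(y_i,\eps\Z)$, and let $d<\eps/2$ be the $(k+1)$-st largest of these numbers. Move $y_i$ towards the nearest point of $\eps\Z$, until its distance from that point is $\frac\eps2(d_i-d)_+/(\frac\eps2-d)$. A coordinate with two nearest points does not move, so the map is well defined and locally Lipschitz.
\end{proof}

We will often translate a map slightly, using the following fact. If $\Ha^j(E)=0$ and $L$ lies in a countable union of affine subspaces of codimension at least $j$, then
\begin{equation}\label{generic}
(E+y)\cap L=\varnothing\quad\text{for almost all } y\in\R^m.
\end{equation}
To see this, project $E$ along each of the subspaces.

\begin{lemma}\label{Lsard}
A map $f:X\to\R^m$ is $k$-thin if the projections of $f(X)$ onto all coordinate $(k+1)$-planes have measure zero. A map on an open subset of $\R^n$ is $k$-approximable if and only if it is $k$-thin.
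\end{lemma}

\begin{proof}
Almost every translate $f+y$ omits $L_k$, so $f$ is a uniform limit of $k$-thin maps $p_k\circ(f+y)$ as $\eps,y\to0$. By Sard's theorem this applies to smooth maps with derivative of rank at most $k$. Hence their uniform limits are $k$-thin. The converse is Lemma~\ref{Lnerve}(a).
\end{proof}

\subsection{Derivatives of Lipschitz mappings}
If $f$ is Lipschitz with $\rank Df\leq k$ a.e.\ and $g$ is a Lipschitz map from an open subset of a Euclidean space into the domain of $f$, then $\rank D(f\circ g)\leq k$ a.e. This is \cite[Proposition~3.16]{EH}; see also \cite[Lemma~3.4]{GH2}. Taking $g$ affine and applying the area formula gives the only consequence of the rank condition that we use.

\begin{lemma}\label{Lnull}
Let $f:\Omega\to\R^m$ be locally Lipschitz with $\rank Df\leq k$ a.e., and let $j>k$. Then $\Ha^j(f(\sigma))=0$ for every simplex $\sigma\subset\Omega$ of dimension at most $j$.
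\end{lemma}

\section{Removing a graph from the image}\label{S3}

In this section $X$ is a compact polyhedron and $f$ is a Lipschitz map on $X$ such that
\begin{equation}\label{null3}
\Ha^3(f(\sigma))=0\quad\text{for every simplex } \sigma\subset X \text{ with } \dim\sigma\leq3.
\end{equation}
This property survives composition of $f$ with Lipschitz maps of the target. We begin with the lemma that disposes of commutators.

\begin{lemma}\label{Lloop}
Let $\iota:G\to\mathcal P$, where $G$ is homotopy equivalent to a finite wedge of circles and $\mathcal P$ is homotopy equivalent to a loop space. Let $Y'$ be a subcomplex of a finite simplicial complex $Y$, with $Y^{(1)}\subset Y'$. If $w:Y'\to G$ is null-homologous on the boundary of every $2$-simplex of $Y$, then $\iota\circ w$ extends to $Y$.
\end{lemma}

\begin{proof}
Only the homotopy class of $\iota\circ w$ matters. So we may assume that $G$ is the $1$-skeleton of a torus $\mathbb T^d$ and that $\mathcal P$ is a loop space. After multiplication by a fixed loop and a homotopy, $\iota$ takes the vertex of $G$ to the constant loop. Let $\iota_1,\dots,\iota_d$ be the restrictions of $\iota$ to the circles. The product of loops $\iota_1(z_1)\cdots\iota_d(z_d)$ defines a map $\mathbb T^d\to\mathcal P$ whose restriction to $G$ is homotopic to $\iota$. Finally, $w$ extends to a map $Y\to\mathbb T^d$, because $\mathbb T^d$ is aspherical and $\pi_1(\mathbb T^d)=H_1(G)$.
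\end{proof}

\begin{proposition}\label{Pgraph}
Let $f:X\to\R^4$ be Lipschitz and satisfy \eqref{null3}, and let $L\subset\R^4$ be a finite union of segments. Then $f$ is a uniform limit of maps that omit $L$.
\end{proposition}

\begin{proof}
\textbf{General position.}
The directions of the secants of $L$ form a subset of $\Sp^3$ of dimension at most $2$. Hence, in suitable linear coordinates, $L$ is the graph of a piecewise linear function on a subset of $\R^3$. Extend it to a Lipschitz function $\lambda$ on $\R^3$, and apply the bi-Lipschitz homeomorphism $(y,s)\mapsto(y,s-\lambda(y))$. The set to be omitted becomes $L\times\{0\}$, where $L$ now denotes a finite rectilinear graph in $\R^3$ with vertex set $L^0$. Write $f=(u,h)\in\R^3\times\R$.

Fix a triangulation of $X$ and consider the countably many simplices of its iterated barycentric subdivisions. By \eqref{generic}, after an arbitrarily small translation of $f$ we have, for all these simplices,
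\begin{align}
f(\sigma)\cap\big((L\times\mathbb Q)\cup(L^0\times\R)\big)&=\varnothing\quad\text{if }\dim\sigma\leq3,\label{gp3}\\
f(\sigma)\cap(L\times\R)&=\varnothing\quad\text{if }\dim\sigma\leq1.\label{gp1}
\end{align}

\textbf{Choice of scales.}
Let $r>0$ be so small that the open balls $B_v\subset\R^3$ of radius $r$ centered at the points $v\in L^0$ are disjoint, and $B_v$ meets only the edges that contain $v$. Then $B_v\setminus L$ is homotopy equivalent to a wedge of circles. Choose $\rho\in(0,r)$ so that every set of diameter at most $3\rho$ that contains a vertex or meets two edges lies in some $B_v$.

Take a barycentric subdivision $\T$ with $\diam f(\sigma)<\rho$ for all $\sigma\in\T$. By \eqref{gp3} and compactness, there is a rational $\theta\in(0,\rho)$ with
\begin{equation}\label{slab}
f(\T^{(2)})\cap(L\times[-\theta,\theta])=\varnothing.
\end{equation}
Only now take a further subdivision $\T'$, with $\diam f(\tau)<\theta/2$ for all $\tau\in\T'$.

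\textbf{Intersection cocycles.}
For each edge $e$ of $L$, fix an orientation and let $R_e=e\times[-\theta,\theta]$. For an oriented $2$-simplex $\tau\in\T'$, let $c_e(\tau)\in\Z$ be the intersection number of $f|_\tau$ with $R_e$. It is defined by \eqref{gp3} and \eqref{gp1}. By \eqref{gp3}, images of $3$-simplices miss $\partial R_e$, so $c_e$ is a cocycle.

Let $X_e$ be the subcomplex of $\T$ formed by the simplices whose images miss $R_e$. The cocycle $c_e$ vanishes on $X_e$. By \eqref{slab}, $X_e\supset\T^{(2)}$, so $H^2(X,X_e;\Z)=0$. Therefore $c_e=\delta b_e$ for an integral $1$-cochain $b_e$ on $\T'$ that vanishes on $X_e$.

For $\tau\in\T'$, let $U_\tau\subset\R^3$ be the open $\rho$-neighborhood of the convex hull of $u(\tau)$. These sets are convex, have diameter at most $3\rho$, and increase with $\tau$. If $b_e(s)\neq0$ for an edge $s\in\T'$, then $s$ lies in a simplex of $\T$ whose image meets $R_e$. Hence
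\begin{equation}\label{support}
b_e(s)\neq0\quad\Longrightarrow\quad e\cap U_s\neq\varnothing.
\end{equation}

\textbf{Removing the linking.}
Let $Y$ be the union of the simplices of $\T'$ that meet $\{|h|\leq\theta/2\}$. We have $|h|<\theta$ on $Y$. So for a $2$-simplex $\tau\subset Y$, with suitable orientations, $c_e(\tau)$ is the intersection number of $u|_\tau$ with $e$ in $\R^3$.

If $e$ meets a convex open set $U$, let $\mu_e\in H_1(U\setminus L)$ be the class of a small positively oriented meridian of $e$. It is well defined because $e\cap U$ is connected. Making $u|_\tau$ transversal to $L$, we see that
\[
[u|_{\partial\tau}]=\sum_ec_e(\tau)\mu_e\quad\text{in }H_1(U_\tau\setminus L).
\]
Define $w:Y^{(1)}\to\R^3\setminus L$ as follows. On vertices let $w=u$. On an edge $s$, let $w$ be a path in $U_s\setminus L$ such that the cycle $w|_s-u|_s$ has class $-\sum_eb_e(s)\mu_e$. This is possible by \eqref{support}. Since $c_e=\delta b_e$,
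\begin{equation}\label{nullhom}
[w|_{\partial\tau}]=0\quad\text{in }H_1(U_\tau\setminus L)\quad\text{for every $2$-simplex }\tau\subset Y.
\end{equation}

Let $Y_0\subset Y$ consist of the simplices $\tau$ for which $U_\tau$ contains no vertex of $L$ and meets at most one edge. Let $Y_v$ consist of those with $U_\tau\subset B_v$. These subcomplexes cover $Y$, and the $Y_v$ are pairwise disjoint. For $\tau\subset Y_0$, the set $U_\tau\setminus L$ is convex or homotopy equivalent to a circle. By \eqref{nullhom} and induction over skeleta, $w$ extends to $Y_0\cup Y^{(1)}$ with $w(\tau)\subset U_\tau\setminus L$.

\textbf{Passing to paths.}
Let $\mathcal P$ be the space of paths $[-1,1]\to\R^4\setminus(L\times\{0\})$ that start in the open lower half-space and end in the open upper half-space. Let $\mathcal P_v$ consist of those that stay in $B_v\times(-r,r)$. The two open halves of this cylinder are convex, so $\mathcal P_v$ is homotopy equivalent to a loop space. Define $\iota:\R^3\setminus L\to\mathcal P$ by $\iota(y)(s)=(y,sr/2)$. It maps $B_v\setminus L$ into $\mathcal P_v$.

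By \eqref{nullhom} and Lemma~\ref{Lloop}, applied to each $Y_v$, the map $\iota\circ w$ extends to a map $x\mapsto\gamma_x$ from $Y$ to $\mathcal P$, with $\gamma_x\in\mathcal P_v$ for $x\in Y_v$. For every $x\in Y$, the whole path $\gamma_x$ lies within distance $5r$ of $f(x)$.

Put $g(x)=\gamma_x(4h(x)/\theta)$ where $|h|\leq\theta/4$, and $g=f$ where $|h|\geq\theta/2$. Where $\theta/4\leq\pm h\leq\theta/2$, interpolate linearly between $\gamma_x(\pm1)$ and $f(x)$. These two points lie in the same open half-space. Thus $g$ omits $L\times\{0\}$ and $|g-f|\leq5r$. Since $r$ can be arbitrarily small, the proposition follows.
\end{proof}

\begin{corollary}\label{Cthin}
If $f:X\to\R^m$ is Lipschitz, satisfies \eqref{null3}, and $\Ha^5(f(X))=0$, then $f$ is $2$-thin.
\end{corollary}

\begin{proof}
If $m=4$, then $L_2$ is a union of lines. Apply Proposition~\ref{Pgraph} to a large bounded part of $L_2$, compose with $p_2$, and let $\eps\to0$. This covers $m<4$ as well.

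Let $m>4$. After a small translation, $f$ omits $L_4$, and $p_4\circ f$ is a Lipschitz map into a compact set $Z\subset K_4$. Choose a linear map $\ell:\R^m\to\R^4$ that is injective on every coordinate $4$-plane. Then $\ell|_Z$ has finite fibers, and $\ell\circ p_4\circ f$ is $2$-thin by the first case. By Lemma~\ref{Llight}, $p_4\circ f$ is $2$-thin. Let $\eps\to0$.
\end{proof}

\section{The $2$-skeleton of the grid in $\R^5$}\label{S4}

Let $P\subset\R^5$ be the $2$-skeleton of the unit cubical grid. It is simply connected, and it is a union of affine $2$-planes, which we call \emph{grid planes}. The group $\Pi=\Z^5$ acts on $P$ by translations $t^x=t_1^{x_1}\cdots t_5^{x_5}$. Let $V=H_2(P;\F)$, and let $\Gamma\subset V\otimes V$ be the space of symmetric tensors.

\subsection{The fifth homotopy group}

\begin{lemma}\label{Lpi5}
There are homomorphisms $\sJ:\Gamma\to\pi_5(P)$ and $\sH:\pi_5(P)\to\Gamma$ with $\sH\sJ={\rm id}$ that commute with the homomorphisms induced by any map $P\to P$. Every element of $\sJ(\Gamma)$ has the form $\beta\circ\eta_3\eta_4$ with $\beta\in\pi_3(P)$.
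\end{lemma}

\begin{proof}
We have $P\simeq\Sigma R$, where $R$ is a wedge of circles. A map between wedges of $2$-spheres is determined up to homotopy by its effect on $\pi_2$, so it is homotopic to a suspension. Let $\sH$ be the James--Hopf invariant \cite[Chapter~XII]{Wh} followed by stabilization:
\[
\pi_5(\Sigma R)\to\pi_5(\Sigma R\wedge R)\to\pi_5^s(\Sigma R\wedge R)=V\otimes V.
\]
Here we use that $\Sigma R\wedge R$ is a wedge of $3$-spheres and $\pi_2^s=\F$. The homomorphism $\sH$ is natural for suspensions, hence for all maps between wedges of $2$-spheres.

For $R=\Sp^1$ both arrows are isomorphisms. Hence $\sH(x\circ\eta_2\eta_3\eta_4)=\bar x\otimes\bar x$ for $x\in\pi_2(P)$, where $\bar x\in V$ is the reduction of $x$. Composition with the suspension $\eta_3\eta_4$ is additive, and $\pm[x,y]=(x+y)\circ\eta_2-x\circ\eta_2-y\circ\eta_2$. So
\[
\sH([x,y]\circ\eta_3\eta_4)=\bar x\otimes\bar y+\bar y\otimes\bar x.
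\]

Let $(x_i)$ be a basis of $\pi_2(P)$. By Hilton's theorem \cite[Chapter~XI]{Wh}, $\pi_5(P)$ is the direct sum of two subgroups. The first is $\pi_3(P)\circ\eta_3\eta_4$, with the $\F$-basis $x_i\circ\eta_2\eta_3\eta_4$, $[x_i,x_j]\circ\eta_3\eta_4$ for $i<j$. It is mapped by $\sH$ isomorphically onto $\Gamma$, and we let $\sJ$ be the inverse.

The second is generated by elements $w\circ\gamma$, where $w$ is an iterated Whitehead product of $q\geq3$ elements of $\pi_2$. We claim that $\sH(w\circ\gamma)=0$. By naturality we may assume that the $q$ entries are the distinct generators of a wedge of $q$ spheres. Collapsing any one sphere kills $w\circ\gamma$, and hence kills $\sH(w\circ\gamma)$. A $2$-tensor that is killed by deleting any one of $q\geq3$ basis vectors is zero.
\end{proof}

\subsection{A class that survives subdivision}
For $M\geq1$ let $I_M=\{0,\dots,M-1\}^5$. For the subgroup $G=M\Pi$ we have
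\[
H_0(G;\Gamma)=\Gamma\Big/\sum_{j=1}^5(1+t_j^M)\Gamma.
\]

\begin{lemma}\label{Lomega}
For the groups $G=M\Pi$ there are non-zero classes $\omega_G\in H_0(G;\Gamma)$ with the following properties.

{\rm (a)} If $\varphi:P\to P$ is equivariant with respect to an isomorphism $G\to G'$ between two such groups, then $\varphi_*\omega_G=\omega_{G'}$.

{\rm (b)} If $a\in\Gamma$ represents $\omega_\Pi$, then $\sum_{x\in I_M}t^xa$ represents $\omega_{M\Pi}$.
\end{lemma}

\begin{proof}
Write $H_i(W)=H_i(G;W)$. Since $G\cong\Z^5$, we have $H_5(\F)=\F$ and $H_i(W)=0$ for $i>5$. The cellular chains of $P$ give an exact sequence
\begin{equation}\label{res}
0\to V\to C_2\to C_1\to C_0\to\F\to0
\end{equation}
in which the $C_i$ are free $\F[G]$-modules. They remain free after tensoring over $\F$ with any module $W$. Hence $H_i(V\otimes W)\cong H_{i+3}(W)$ for $i\geq1$. In particular,
\[
H_2(V)\cong H_5(\F),\qquad H_i(V)=0\ \ (i\geq3),\qquad H_i(V\otimes V)=0\ \ (i\geq1).
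\]

Let $T$ be the flip of $V\otimes V$, and let $\Lambda$ be the image of $1+T$. There are natural exact sequences
\begin{equation}\label{two}
0\to\Gamma\to V\otimes V\xrightarrow{1+T}\Lambda\to0,\qquad 0\to\Lambda\to\Gamma\to V\to0,
\end{equation}
where the last map takes $v\otimes v$ to $v$. By the first sequence, $H_{i+1}(\Lambda)\to H_i(\Gamma)$ is bijective for $i\geq1$ and injective for $i=0$. By the second, $H_i(\Lambda)\cong H_i(\Gamma)$ for $i\geq3$. Thus
\[
H_2(\Gamma)\cong H_3(\Lambda)\cong H_3(\Gamma)\cong H_4(\Lambda)\cong\dots\cong H_6(\Lambda)=0.
\]
So the connecting map $H_2(V)\to H_1(\Lambda)$ is injective. Let $\omega_G$ be the image of the generator under the injective composition
\[
H_5(\F)\to H_2(V)\to H_1(\Lambda)\to H_0(\Gamma).
\]

In (a), after an equivariant cellular approximation, $\varphi$ induces maps of the sequences \eqref{res} and \eqref{two} that are the identity on $\F$. So (a) follows from the naturality of connecting maps. For (b), use the transfer from $\Pi$ to $M\Pi$. It commutes with connecting maps, takes the fundamental class of a torus to that of its finite cover, and in degree zero is the sum over coset representatives.
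\end{proof}

\subsection{Regular mappings}
The next definition will produce $C^1$ maps. A map from a smooth manifold into $P$ is \emph{regular} if it is locally a smooth map into a single grid plane.

Suppose regular maps into a complex $X$ have been defined. Let $X^+$ be obtained by attaching a locally finite family of cells along regular maps $\alpha:\Sp^{d-1}\to X$. Extend each characteristic map to $\Phi:\R^d\to X^+$ by setting $\Phi(z)=\alpha(z/|z|)$ for $|z|\geq1$. A map into $X^+$ is \emph{regular} if locally it is either a regular map into $X$, or of the form $\Phi\circ v$ with $v$ smooth.

Regularity is preserved by precomposition with smooth maps. A regular map into $X^+$ with values in $X$ is regular as a map into $X$.

\begin{lemma}\label{Lreg}
Let $X$ be built from $P$ in finitely many such steps. Let $u:N\to X$ be regular outside a compact subset $E$ of a manifold $N$. Then $u$ is a uniform limit of regular maps that agree with $u$ outside a prescribed neighborhood of $E$.
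\end{lemma}

\begin{proof}
Let $\varphi:N\to[0,1]$ be smooth, compactly supported in the prescribed neighborhood, and equal to $1$ on an open set $N_1\supset E$. Let $\delta>0$ be small.

Suppose first that $X=P$. Choose a smooth map $v:N\to\R^5$ with $|v-u|<\delta$ and $v=u$ outside a compact subset of $N_1$. Choose a smooth $\xi:\R\to\R$ with $|\xi(s)-s|\leq2\delta$ that equals $i$ on $[i-\delta,i+\delta]$ for each $i\in\Z$. Put $\Xi(y)=(\xi(y_1),\dots,\xi(y_5))$. This map sends the $\delta$-neighborhood of each grid plane into that plane. Hence $(1-\varphi)v+\varphi\,\Xi\circ v$ is a regular approximation of $u$.

Now assume the lemma for $X$, and let $u$ take values in $X^+$. On the preimage of the new open cells write $u=\Phi\circ v$ with $|v|<1$. Smooth $v$ near the compact set $E\cap\{|v|\leq1-\delta\}$, changing it by less than $\delta$ and only within $N_1$. The resulting map is regular outside a compact set $E'\subset E$, at each point of which either its value is in $X$ or $|v|>1-2\delta$.

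Next replace $v$ by $(1+3\delta\varphi)v$. This preserves continuity, and it preserves regularity outside $E'$. Since $(1+3\delta)(1-2\delta)>1$, the new map sends a neighborhood of $E'$ into $X$. Apply the lemma for $X$ in that neighborhood.
\end{proof}

Sufficiently close approximations are homotopic to $u$, so the lemma also gives regular representatives of homotopy classes.

\subsection{Self-similar extensions}

\begin{lemma}\label{Lself}
Let $B_1,\dots,B_q\subset\mathbb B^d$ be disjoint closed balls of radius $2/M$. Let $\psi_i$ be a similarity that maps $B_i$ onto $\overline{\mathbb B}{}^d$, and let $x_i\in\R^5$. Let $\phi:\R^d\setminus\{0\}\to\R^5$ and $\chi:\R^d\setminus\bigcup\operatorname{int}B_i\to\R^5$ be $C^1$ maps. Assume that $\rank D\chi\leq2$, and that
\[
\chi=M\phi\ \text{ near }\R^d\setminus\mathbb B^d,\qquad \chi=x_i+\phi\circ\psi_i\ \text{ near }\partial B_i.
\]
Then there is $F\in C^1(\R^d,\R^5)$ with $\rank DF\leq2$ such that
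\[
MF=\chi\ \text{ outside the balls }B_i,\qquad MF=x_i+F\circ\psi_i\ \text{ on }B_i.
\]
\end{lemma}

\begin{proof}
Consider the $C^1$ extensions $F$ of $\chi/M$ to $\R^d$. They form a non-empty complete space in the $C^1$ distance. Replace $F$ on each $B_i$ by $(x_i+F\circ\psi_i)/M$. The result is again such an extension, because $F=\phi$ near $\partial\mathbb B^d$. Since $\psi_i$ has ratio $M/2$, this operation contracts distances by the factor $1/2$. Its fixed point has derivative of rank at most $2$ outside the nowhere dense set of points that lie in balls of all generations. By continuity of $DF$ the bound holds everywhere.
\end{proof}

\section{Proofs of Theorems~\ref{TA} and~\ref{TB}}\label{S5}

\begin{proof}[Proof of Theorem~\ref{TB}]
Choose a compact polyhedron $X$ with $U\subset X\subset\Omega$. By Lemma~\ref{Lnull} and Corollary~\ref{Cthin}, $f|_X$ is $2$-thin. Apply Lemma~\ref{Lnerve}(a) on $U$.
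\end{proof}

\begin{proof}[Proof of Theorem~\ref{TA}]
In case (c), $\Ha^{k+1}(f(\Omega))=0$ by Lemma~\ref{Lnull}, and Lemma~\ref{Lsard} applies. In the other cases it suffices to find, for each $\eps>0$, a map $\Omega\to K_k$ within distance $C(m)\eps$ of $f$. Fix a locally finite triangulation $\T$ of $\Omega$ with $\diam f(\sigma)<\eps$ for all $\sigma\in\T$.

\textbf{Case (a).}
By Lemma~\ref{Lnull} and \eqref{generic}, after a translation of length less than $\eps$ we may assume that $f|_{\T^{(2)}}$ omits $L_1$. Let $Q_\sigma$ be the smallest box, possibly degenerate, that contains $f(\sigma)$ and is a product of intervals with endpoints in $\eps\Z$. Its sides have length at most $2\eps$.

On $\T^{(2)}$ put $g=p_1\circ f$, so that $g(\sigma)\subset Q_\sigma\cap K_1$. The set $Q_\sigma\cap K_1$ is a connected graph and increases with $\sigma$. The higher homotopy groups of a graph vanish. Hence $g$ extends over the simplices of dimensions $3,4,\dots$ with $g(\sigma)\subset Q_\sigma\cap K_1$. Then $|g-f|\leq2\eps\sqrt m$ on $\Omega$.

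\textbf{Case (b).}
After a small translation we may assume two things. First, $f$ omits $L_2$ on the $3$-skeleton of every iterated barycentric subdivision of $\T$. Second, $f$ omits $L_3$ on $\T^{(4)}$. Let $U_\sigma$ be the open $\eps$-neighborhood of the convex hull of $f(\sigma)$. We will find $g:\Omega\to\R^m\setminus L_2$ with $g(\sigma)\subset U_\sigma$ for all $\sigma\in\T$. Then $p_2\circ g$ is the required map.

Exhaust $\Omega$ by finite subcomplexes $X_i$. Since $n\leq5$, Lemma~\ref{Lnull} gives $\Ha^5(f(X_i))=0$. By Corollary~\ref{Cthin}, Lemma~\ref{Lnerve}(b) and \eqref{generic}, there are maps $g_i:X_i\to\R^m\setminus L_2$ with $|g_i-f|<\eps/i$. We may assume that $g_i=f$ on $X_i^{(3)}$. Indeed, near that skeleton $f$ keeps a positive distance from $L_2$, so we can interpolate linearly between $f$ and a sufficiently close approximation.

We claim that for each $4$-simplex $\sigma$, the maps $g_i|_\sigma:\sigma\to U_\sigma\setminus L_2$ fall into finitely many homotopy classes relative to $\partial\sigma$. Two of the subspaces that make up $L_2$ can meet only in $L_3$. So we can subdivide $\sigma$ barycentrically until the image under $f$ of each small simplex $\tau$ lies in an open ball $B_\tau\subset U_\sigma$ that meets at most one of these subspaces. For large $i$, the same interpolation deforms $g_i|_\sigma$, relative to $\partial\sigma$, to a map that equals $f$ on each $\partial\tau$ and sends $\tau$ into $B_\tau\setminus L_2$. The group $\pi_4(B_\tau\setminus L_2)$ is either trivial or $\pi_4(\Sp^2)=\Z/2$. This proves the claim.

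Pass to a diagonal subsequence along which the class of $g_i|_\sigma$ is eventually constant for every $4$-simplex $\sigma$. Define $g$ on $\T^{(4)}$ using representatives of these classes. If $\sigma$ is a $5$-simplex, then $g|_{\partial\sigma}$ is homotopic in $U_\sigma\setminus L_2$ to $g_i|_{\partial\sigma}$ for large $i$. Hence it extends to a map $\sigma\to U_\sigma\setminus L_2$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{Ctop}]
By Theorem~\ref{TB} and Sard's theorem, a locally Lipschitz map into $\R^3$ with derivative of rank at most $2$ a.e.\ can be uniformly approximated on compact sets by maps that omit the origin.

For (a), apply this to the first three coordinates of $x\mapsto f(x/|x|)$, where $f$ is the given map. We get $g:\Sp^n\to\R^{m+1}$, close to $f$, whose first three coordinates have no common zero. Then $g/|g|$ is homotopic to $f$ and omits $(0,\dots,0,1)$.

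For (b), suppose an extension has rank at most $2$ a.e., and continue it outside the ball so that it is constant on rays. If $g$ is a close approximation that omits the origin, then $g/|g|$ gives a null-homotopy of the boundary map.

For (c), recall that $\pi_j(\Sp^2)\neq0$ for all $j\geq2$ \cite[Theorem~1]{IMW}. By \cite[Theorem~1.5]{HST}, $\pi_j^{\rm Lip}(\mathbb H^2)\neq0$ whenever some smooth map $\Sp^j\to\Sp^2$ satisfies the conclusion of (b).
\end{proof}

\section{Proof of Theorem~\ref{TC}}\label{S6}

We use the notation of Section~\ref{S4}. The construction has four stages.
\begin{enumerate}
\item We attach $5$-cells and $6$-cells to $P$, and extend the inclusion $P\subset\R^5$ over them with rank at most $2$.
\item We find a finite complex $Z$ whose natural map to the $5$-torus cannot be deformed into a $2$-complex.
\item We fold the torus into $\R^5$, so that the map on $Z$ becomes null-homotopic through maps of rank at most $2$.
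\item We place $Z$, up to homotopy, in $\R^9$ and extend the map.
\end{enumerate}

\medskip\noindent
\textbf{The $5$-cells.}
At each point $x\in\Pi$ attach five $5$-cells to $P$ by constant maps. We get spheres $S_{x,j}$, $1\leq j\leq5$, with characteristic maps $t^x\Phi_j$. The resulting complex $Y$ is simply connected, and $\Pi$ acts on it. Let $\sigma_j\in\pi_5(Y)$ be the class of $S_{0,j}$. Fix $a\in\Gamma$ representing $\omega_\Pi$, and put
\[
A=\sJ a+\sum_{j=1}^5(1+t_j)\sigma_j\in\pi_5(Y).
\]
Write $(-t)^x=(-1)^{|x|}t^x$, where $|x|=x_1+\dots+x_5$, and let
\[
a_M=\sum_{x\in I_M}t^xa,\qquad \sigma_{j,M}=\sum_{x\in I_M,\ x_j=0}(-t)^x\sigma_j.
\]
Since $2\sJ a=0$, a telescoping sum gives, for every $M$,
\begin{equation}\label{tele}
\sum_{x\in I_M}(-t)^xA=\sJ a_M+\sum_j\big(1-(-t_j)^M\big)\sigma_{j,M}.
\end{equation}

Fix an odd $M$ so large that $\mathbb B^d$ contains $M^{d-1}$ disjoint closed balls of radius $2/M$, for both $d=5$ and $d=6$. Define $\Theta:P\to P$ by $\Theta(y)=My$. By Lemma~\ref{Lomega}, both $a_M$ and $\Theta_*a$ represent $\omega_{M\Pi}$. Hence
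\begin{equation}\label{trade}
a_M=\Theta_*a+\sum_j(1+t_j^M)b_j\quad\text{for some }b_j\in\Gamma.
\end{equation}

Fix $j$. Choose disjoint closed balls $B_x\subset\mathbb B^5$ of radius $2/M$, indexed by the $x\in I_M$ with $x_j=0$. Choose similarities $\psi_x$ of $B_x$ onto the closed unit ball, with orientation sign $(-1)^{|x|}$. Let
\[
\chi_j:\R^5\setminus\bigcup\operatorname{int}B_x\to P
\]
equal $0$ near $\R^5\setminus\mathbb B^5$ and $x$ near $\partial B_x$. Together with the maps $t^x\Phi_j\circ\psi_x$ on the balls $B_x$, it defines a map $S_{0,j}\to Y$.

If $\chi_j$ only runs along paths from $0$ to $x$ in collars of the balls, this map represents $\sigma_{j,M}$. Change $\chi_j$ in a small ball so that the map represents $\sigma_{j,M}+\sJ b_j$, and make $\chi_j$ regular by Lemma~\ref{Lreg}. Use these maps and the rule $\Theta t^x=t^{Mx}\Theta$ to extend $\Theta$ to a map $Y\to Y$. Composition with $\Theta$ preserves regularity. Since $M$ is odd, \eqref{tele} and \eqref{trade} give
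\begin{equation}\label{selfsim}
\Theta_*A=\sJ\Theta_*a+\sum_j(1+t_j^M)(\sigma_{j,M}+\sJ b_j)=\sum_{x\in I_M}(-t)^xA.
\end{equation}

Lemma~\ref{Lself}, applied to $\chi_j$ with $\phi=0$ and translation vectors $x$, gives a map $F_j$. Define $\nu:Y\to\R^5$ to be the inclusion on $P$, with $\nu\circ t^x\Phi_j=x+F_j$. Then $\nu$ is $\Pi$-equivariant, and the two equations in Lemma~\ref{Lself} say that
\[
\nu\circ\Theta=M\nu.
\]
Moreover, for every regular map $u$ into $Y$, the map $\nu\circ u$ is $C^1$ with derivative of rank at most $2$.

\medskip\noindent
\textbf{The $6$-cells.}
Let $\alpha:\Sp^5\to Y$ be a regular representative of $A$. Let $X$ be obtained from $Y$ by attaching $6$-cells along all the maps $t^x\alpha$, with characteristic maps $t^x\Phi$. Put $\tilde\alpha(z)=\alpha(z/|z|)$.

Choose balls $B_x\subset\mathbb B^6$ for $x\in I_M$, and similarities $\psi_x$, as above. Since $Y$ is simply connected, \eqref{selfsim} is exactly the condition for the existence of a map $\chi:\R^6\setminus\bigcup\operatorname{int}B_x\to Y$ with
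\[
\chi=\Theta\circ\tilde\alpha\ \text{ near }\R^6\setminus\mathbb B^6,\qquad \chi=t^x\tilde\alpha\circ\psi_x\ \text{ near }\partial B_x.
\]
By Lemma~\ref{Lreg} we may take $\chi$ regular. Apply Lemma~\ref{Lself} to $\nu\circ\chi$ and $\phi=\nu\circ\tilde\alpha$. We get $F\in C^1(\R^6,\R^5)$ with $\rank DF\leq2$ and $F=\nu\circ\tilde\alpha$ outside $\mathbb B^6$. The formula $\nu\circ t^x\Phi=x+F$ extends $\nu$ equivariantly to $X$.

\medskip\noindent
\textbf{The obstruction.}
From now on let $G=2\Pi$. Attach to $P$, at the points of $G$, free $G$-orbits of five $5$-spheres with classes $\hat\sigma_j$. Then attach a free $G$-orbit of $6$-cells along the class
\[
\hat A=\sJ a_2+\sum_j(1-t_j^2)\hat\sigma_j.
\]
Call the result $\hat X$, and let $Z=\hat X/G$. This is a finite complex.

\begin{lemma}\label{Lobs}
Let $q:\hat X\to\R^5$ be $G$-equivariant. Then the induced map $\bar q:Z\to\R^5/G$ is not homotopic to a map that factors through a complex of dimension at most $2$.
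\end{lemma}

\begin{proof}
Otherwise, by cellular approximation, $\bar q$ is homotopic to a map into $P/G$. Lifting the homotopy gives a $G$-equivariant map $g:\hat X\to P$. The class $\hat A$ bounds a cell, so $g_*\hat A=0$. Applying $\sH$ and Lemma~\ref{Lpi5}, we obtain
\[
0=(g|_P)_*a_2+\sum_j(1+t_j^2)\,\sH g_*\hat\sigma_j\quad\text{in }\Gamma.
\]
But by Lemma~\ref{Lomega}, $(g|_P)_*a_2$ represents $\omega_G\neq0$. This is a contradiction.
\end{proof}

The left-hand side of \eqref{tele}, with $2$ in place of $M$, vanishes in $\pi_5(X)$. Hence there is a $G$-equivariant map $\kappa:\hat X\to X$ that is the identity on $P$ and takes $\hat\sigma_j$ to $\sigma_{j,2}$. We will apply Lemma~\ref{Lobs} to $q=\nu\circ\kappa$.

\medskip\noindent
\textbf{Folding.}
Let $\ell(y)=(\sin^2\pi y_1,\dots,\sin^2\pi y_5)$. This map is $\Pi$-invariant and has finite fibers on $\R^5/G$. It sends each grid plane smoothly into a grid plane. The set $C=\ell(P)$ is the union of the $2$-faces of $[0,1]^5$ that contain $0$, so it is contractible.

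Let $S=\bigvee_jS_{0,j}$ and $Y'=P\cup S$. Let $\lambda:Y\to Y'$ be the $\Pi$-invariant map that equals $\ell$ on $P$ and the identity on $S$. It preserves regularity. Let $X'$ be $Y'$ with one $6$-cell $e^6$ attached along $\lambda\circ\alpha$. Then $\lambda$ extends to a $\Pi$-invariant map $X\to X'$.

Define $\nu':X'\to\R^5$ by the inclusion on $P$, and by $\ell\circ F_j$ and $\ell\circ F$ on the cells. We have $\nu'\circ\lambda=\ell\circ\nu$. For every regular map $u$ into $X'$, the map $\nu'\circ u$ is $C^1$ with derivative of rank at most $2$. The map $\lambda\circ\kappa$ descends to $\bar\kappa:Z\to X'$, and
\begin{equation}\label{fold}
\nu'\circ\bar\kappa=\ell\circ\bar q.
\end{equation}

We claim that $\kappa$ can be chosen so that $\bar\kappa$ is null-homotopic. The image of $\bar\kappa$ lies in $C\cup S\cup e^6$. Collapsing $C$ is a homotopy equivalence of this space onto $W=S\cup e^6$, where the cell is now attached along $2\sum_j\sigma_j$.

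The resulting map $Z\to W$ is constant on $P/G$. It is null-homotopic on the $5$-spheres, because the signs in $\sigma_{j,2}$ add up to zero. So it is homotopic to the collapse $Z\to Z/Z^{(5)}=\Sp^6$ followed by some $\zeta\in\pi_6(W)$. The boundary map $\pi_6(W,S)\cong\Z\to\pi_5(S)$ is injective, so $\zeta$ comes from an element of $\pi_6(S)$. Since $S\subset X$, we can subtract this element from $\kappa$ on one $6$-cell, and equivariantly on the others. This makes $\zeta=0$ and proves the claim.

\medskip\noindent
\textbf{Embedding in $\R^9$.}
We construct a compact set $Z'\subset\R^9$ that is homotopy equivalent to $Z$. Embed the $2$-complex $P/G$ in $\R^8$. Add five disjoint round $5$-spheres away from it, each joined to it by an arc. Let $N\subset\R^8$ be a compact regular neighborhood of the union, so that $N\simeq Z^{(5)}$. We will represent the attaching class of the $6$-cell of $Z$ by a topologically embedded sphere in $N$.

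By Lemma~\ref{Lpi5}, $\sJ a_2=\beta\circ\eta_3\eta_4$ for some $\beta\in\pi_3(P)$. Represent $\beta$ by a smoothly embedded $3$-sphere in $N$, close to $P/G$. Since $\pi_2(SO(5))=0$, this sphere has a tubular neighborhood $\Sp^3\times\R^5$. The class $\eta_3\eta_4$ is the suspension of the smooth map $\vartheta:\Sp^4\to\Sp^2$ representing $\eta_2\eta_3$. So it is represented by the embedding $\Sp^5\to\Sp^3\times\R^5$ given by
\[
(z\cos s,\ \sin s)\mapsto\big((\vartheta(z)\cos s,\ \sin s),\ z\cos s\big),\qquad z\in\Sp^4,\ |s|\leq\pi/2.
\]
It is smooth away from the two poles.

Add two parallel copies of each of the five round spheres. We now have eleven disjoint embedded $5$-spheres in $N$. Their codimension is $3$. So, by general position, they can be joined by thin disjoint tubes that follow arcs in prescribed homotopy classes and match prescribed orientations. With the arcs and orientations dictated by $\hat A$, the connected sum represents the attaching class.

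Let $Z'$ be the union of $N\times\{0\}$ and the cone over this sphere with vertex outside $\R^8\times\{0\}$. It is $N$ with a $6$-cell attached along that class. Hence there is a homotopy equivalence $j:Z'\to Z$.

\medskip\noindent
\textbf{Conclusion of the proof.}
We may assume that $Z'\subset\frac12\mathbb B^9$. The map $\bar\kappa\circ j:Z'\to X'$ is null-homotopic. By Borsuk's homotopy extension theorem, it extends to a map $u:\R^9\to X'$ that equals $0\in P$ outside $\frac34\mathbb B^9$.

By Lemmas~\ref{Lobs} and~\ref{Lnerve}(b), $\bar q\circ j$ is not $2$-thin. By \eqref{fold} and Lemma~\ref{Llight}, neither is $\nu'\circ u|_{Z'}$. Uniform limits of $2$-thin maps are $2$-thin. Therefore Lemma~\ref{Lreg} gives a regular map $u'$, equal to $0$ outside $\mathbb B^9$, such that $f_0=\nu'\circ u'$ is not $2$-thin on $Z'$. The map $f_0:\R^9\to\R^5$ is $C^1$, vanishes outside $\mathbb B^9$, and has $\rank Df_0\leq2$.

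Let $e_1$ be the first basis vector, and put
\[
f(x)=\sum_{i\geq2}16^{-i}f_0\big(4^i(x-2^{-i}e_1)\big).
\]
The series converges in $C^1$, and its terms have disjoint supports. So $f\in C^1$ and $\rank Df\leq2$. Every neighborhood of $0$ contains a rescaled copy of $f_0$, so $f$ is not $2$-thin there. By Lemma~\ref{Lsard}, it is not $2$-approximable there. For larger $n$ and $m$, compose $f$ with the projection $\R^n\to\R^9$ and the inclusion $\R^5\subset\R^m$.
\hfill$\Box$

\end{document}
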